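\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega^\bullet}
\newcommand{\OI}{\Omega I^\bullet}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title[Intersection Space Cohomology in Arbitrary Depth]{A De Rham Complex for Intersection Space Cohomology in Arbitrary Stratification Depth}
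\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl described intersection space cohomology by differential forms for pseudomanifolds of depth $1$ with flat, isometrically structured link bundles. We remove the restrictions on the depth and on the bundles. On a compact smoothly stratified pseudomanifold, every intersection space complex is computed by a complex of smooth forms on the top stratum. In the oriented case, integration pairs its cohomology perfectly with that of a complex of complementary perversity. In any depth, the complex is quasi-isomorphic to an algebra of forms if the link bundles are compatibly flat with compact structure groups and the cotruncations are chosen invariantly, or if the dimension of each singular stratum is at most its cutoff degree. This dimension bound is sharp: one step beyond it, there are spaces which have intersection space complexes, none of which has a cup product compatible with that of the top stratum. The additive theory applies to reductive Borel-Serre compactifications of every rank.
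\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X^n$ be a compact, oriented, stratified pseudomanifold with singular set $\Sigma$, and let $\bar p,\bar q$ be complementary Goresky-MacPherson perversities. For suitable $X$, Banagl \cite{Ban10} constructed \emph{intersection spaces} $I^{\bar p}X$ by removing a neighborhood of $\Sigma$ and coning off the homology of the links below the \emph{cutoff degree}
\[ k_c=c-1-\bar p(c), \]
where $c$ is the codimension of the stratum. The reduced cohomology of $I^{\bar p}X$ is dual to that of $I^{\bar q}X$. Unlike intersection cohomology, it is a ring for each perversity.

In \cite{Ban16}, Banagl modeled this theory by a differential graded algebra (DGA) of forms on $X-\Sigma$ and obtained the duality by integration. He assumes that $X$ has depth $1$ and that the link bundles are flat with isometric transition functions. Essig \cite{Ess} extended the complex and its duality to three strata, when the bottom stratum is zero-dimensional and the middle link bundle is again flat and isometric. A de Rham theorem comparing forms with intersection spaces is known for isolated singularities \cite{Ban16} and, by work of Essig, for product link bundles in depth $1$; see \cite{BH}. For isolated singularities, Schl\"oder and Essig \cite{SE} showed that the cohomology rings agree.

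The topological and sheaf-theoretic sides have gone further. Banagl and Chriestenson \cite{BC} treat twisted bundles in depth $1$ and prove duality when certain local obstructions vanish. In any depth, Agust\'in and Fern\'andez de Bobadilla \cite{AB} introduced intersection space pairs and, on the level of sheaves, \emph{intersection space complexes} (Definition \ref{def.is}). Such a complex need not exist and need not be unique, but every intersection space pair produces one, and the shifted Verdier dual of one is another, of complementary perversity. For compatibly trivialized link bundles, Agust\'in, Essig and Fern\'andez de Bobadilla \cite{AEB} single out canonical complexes and deduce duality for the associated pairs. Geske \cite{Ges} follows a different route, which is not fiberwise.

The first aim of this paper is to give a de Rham theory in the full generality of \cite{AB}, for smoothly stratified $X$. We resolve $X$ to a manifold with corners and impose a boundary condition over each singular stratum. A suitable family $\cP$ of such conditions will be called a \emph{$\bar p$-cotruncation system} (Definition \ref{def.cotr}). It determines a subcomplex $\OI_\cP(X)\subset\Om(X-\Sigma)$, with cohomology $HI^\bullet_\cP(X)$. \\

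\noindent\textbf{Theorem \ref{thm.derham}.} \textit{(De Rham Theorem.) For every $\bar p$-cotruncation system $\cP$, the complex $\OI_\cP(X)$ consists of the global sections of a soft intersection space complex. Conversely, every real intersection space complex of perversity $\bar p$ is isomorphic to one obtained in this way.} \\

\noindent\textbf{Theorem \ref{thm.pd}.} \textit{(Generalized Poincar\'e Duality.) Every $\bar p$-cotruncation system $\cP$ has an orthogonal $\bar q$-cotruncation system $\cP'$. For any such pair, the form
\[ HI^r_\cP(X)\times HI^{n-r}_{\cP'}(X)\longrightarrow\R,\qquad ([\omega],[\eta])\mapsto\int_{X-\Sigma}\omega\wedge\eta, \]
is well-defined and nondegenerate.} \\

Thus the only hypothesis left is the existence of an intersection space complex, and this is necessary for an intersection space to exist. In particular, forms compute the cohomology of all the intersection spaces and pairs mentioned above (Corollary \ref{cor.spaces}). An abstract duality between hypercohomology groups already follows from \cite{AB}. What is new in these two theorems is the realization of the groups by forms and of the duality by an integral.

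Our second aim is the product. The next result extends the duality theorem and the algebra structure of \cite{Ban16} to any depth. It covers the spaces of \cite{Ess} and, in contrast to \cite{AEB}, allows every link bundle to be twisted. \\

\noindent\textbf{Theorem \ref{thm.flat}.} \textit{(Flat Link Bundles.) Suppose that the link bundles are compatibly flat with compact structure groups. Then invariant cotruncation systems exist for every perversity, and their cohomology is independent of choices up to isomorphism. Invariant systems of complementary perversities are orthogonal. Each associated complex is contained in a quasi-isomorphic sub-DGA of $\Om(X-\Sigma)$.} \\

When the strata are small, no flatness is needed. \\

\noindent\textbf{Theorem \ref{thm.small}.} \textit{(Small Strata.) Suppose that $n-c\le k_c$ whenever $X$ has a singular stratum of codimension $c$. Then every $\OI_\cP(X)$ is contained in a quasi-isomorphic sub-DGA of $\Om(X-\Sigma)$. If the inequalities are strict, the resulting cup product is independent of the DGA constructed, and it agrees with every sheaf-theoretic product that extends multiplication on the top stratum.} \\

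For even codimensions and the middle perversity, the hypothesis reads $\dim\Sigma\le n/3$. It holds, for example, for complex threefolds which are singular along curves. In the strict range, the de Rham isomorphism for the twisted intersection spaces of \cite{BC} is a ring isomorphism (Corollary \ref{cor.ring}).

The bound cannot be relaxed. For every even $k\geq2$, Proposition \ref{prop.sharp} gives a space of depth $1$ with cutoff degree $k$ and $\dim\Sigma=k+1$ which has intersection space complexes, although for none of them is the image of the hypercohomology in $H^\bullet(X-\Sigma)$ closed under products. Questions (2) and (3) of \cite[\S2.6]{AB} ask whether an intersection space complex always comes from a rational intersection space, and whether it carries a natural cup product. Both answers are negative if compatibility with the top stratum is required.

One field of application proposed in \cite{Ban16} is the reductive Borel-Serre compactification. Its link bundles are in general not isometrically structured: already for Hilbert modular surfaces the monodromy on $H^1$ of the torus link is hyperbolic. Moreover, the depth grows with the rank. In Section \ref{sec.rbs} we use Saper's $\mathcal L$-modules to show that Theorems \ref{thm.derham} and \ref{thm.pd} apply to these spaces in every rank and for every perversity.

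Let us comment on the methods and their origins. Fiberwise cotruncation, and the observation that it respects products for degree reasons, come from \cite{Ban16}. Working with corners and applying the $5$-lemma one face at a time is Essig's method of iterated triangles \cite{Ess}. We replace the multiplicatively structured forms of these papers by modules of finite rank over the forms on the base. Such modules are flat superconnections in the sense of \cite{BL}, and the lemmas of Section \ref{sec.min} are elementary instances of the correspondence in \cite{BS}. Their differential absorbs the curvature of the link bundle. The inductive choice of boundary conditions and of their orthogonal complements resembles the mezzoperversities of \cite{ALMP18}. Two limitations should be noted. The groups $HI^\bullet_\cP$ depend on $\cP$ in general, just as intersection space complexes depend on choices. Also, we prove multiplicativity of the de Rham isomorphism only in the strict range of Theorem \ref{thm.small}. \\

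\textbf{General Notation.} Coefficients are real, except in Section \ref{sec.rbs}, and $V^\dagger$ is the dual of $V$. Algebras need not have a unit. To restrict a form to a submanifold means to pull it back, and ``vanishing on'' a submanifold is understood accordingly. We put
\[ b_c=n-c,\qquad k_c=\bar q(c)+1,\qquad k_c^*=\bar p(c)+1 . \]
Thus $k_c\ge1$ is nondecreasing in $c$, and $k_c+k_c^*=c$. Cohomology sheaves are written $\cH^i$, hypercohomology $\HH^i$, and the bounded derived category of sheaves $D^b$.

\section{Preparatory Material on Manifolds with Corners}\label{sec.prep}

Manifolds with corners are assumed to have embedded boundary hypersurfaces. A \emph{face} is a possibly empty union of pairwise disjoint boundary hypersurfaces.

\begin{defn}
A \emph{fibered manifold} is a manifold with corners $W$ with faces $H_2,\dots,H_l$, no two of which share a hypersurface, and smooth fiber bundles $\phi_a:H_a\to B_a$ with compact fibers, such that:
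\begin{enumerate}
\item For $a<c$, one has $H_a\cap H_c=\phi_a^{-1}(\partial_cB_a)$ for a face $\partial_cB_a$ of $B_a$. On this set $\phi_c=\phi_{ac}\phi_a$ for a fiber bundle $\phi_{ac}:\partial_cB_a\to B_c$.
\item Each remaining boundary hypersurface of $W$ meets $H_a$ in the preimage of a face of $B_a$. These hypersurfaces are called \emph{free}.
\end{enumerate}
We write $H_{>c}=\bigcup_{e>c}H_e$.
\end{defn}

One may forget the bundles $\phi_e$, $e\ge c$, whereupon their faces become free. A submanifold which meets each $H_a$ in a union of fibers, and is fibered by restriction, is a \emph{fibered submanifold}. Free hypersurfaces are examples. In particular, $H_c$ is fibered by the $\phi_a$ with $a<c$. If $L$ is fibered and $Y$ is a manifold with corners, then $Y\times L$ is fibered by the maps $\mathrm{id}\times\phi_a$.

\begin{defn}\label{def.res}
A \emph{resolved pseudomanifold} of dimension $n$ is a compact fibered $n$-manifold $M$ with $l=n$, without free hypersurfaces, with $\dim B_c=n-c$ and $\partial B_a=\bigcup_{c>a}\partial_cB_a$, such that for each $x\in B_c$:
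\begin{enumerate}
\item The \emph{link} $L_x=\phi_c^{-1}(x)$, with the bundles $\phi_a$, $a<c$, is a resolved pseudomanifold of dimension $c-1$.
\item Near $x$ there is a trivialization $Y\times L_x\cong\phi_c^{-1}(Y)$ which respects the $\phi_a$, $a<c$. If $x$ is an interior point, it extends to a diffeomorphism of $Y\times[0,1)\times L_x$ onto an open subset of $M$, again respecting these bundles.
\end{enumerate}
\end{defn}

Collapsing the fibers of the $\phi_c$ gives a proper map $\pi:M\to X$ onto a stratified pseudomanifold. The top stratum of $X$ is the interior of $M$, and the union $S_c$ of the strata of codimension $c$ is the interior of $B_c$. Conversely, every compact smoothly stratified (Thom-Mather) pseudomanifold arises in this way \cite[\S2]{ALMP12}. From now on, $X$ is such a space, with a fixed resolution $M$. We put
\[ U_c=X-\bigcup_{e>c}S_e, \]
so that $U_1=X-\Sigma$ and $\pi^{-1}U_c=M-H_{>c}$. On $H_a$, the map $\pi$ factors as $\pi_a\phi_a$ with $\pi_a:B_a\to X$. An orientation of $X$ is an orientation of $M$.

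Let $\cV$ be a local system on a manifold with corners $B$, and $B^0$ a union of boundary hypersurfaces. We use two classical facts. The $\cV$-valued forms vanishing on $B^0$ compute $H^\bullet(B,B^0;\cV)$. If $B$ is compact with orientation sheaf $o$ and $\cV$ has finite rank, integration pairs $H^\bullet(B;\cV^\dagger\otimes o)$ perfectly with $H^\bullet(B,\partial B;\cV)$.

\begin{lemma}\label{lem.corner}
Let $\omega_i$ be $\cV$-valued forms on boundary hypersurfaces $Z_i$ of $B$ which agree on the pairwise intersections. Then some $\cV$-valued form on $B$ restricts to every $\omega_i$.
\end{lemma}
\begin{proof}
By a partition of unity, we may work in a chart where $Z_i=\{t_i=0\}$. For a nonempty set $J$ of indices, let $r_J$ be the coordinate projection onto $\bigcap_{j\in J}Z_j$, and $\omega_J$ the common restriction to this set. Take $\sum_J(-1)^{|J|+1}r_J^*\omega_J$. On $Z_i$, the terms for $J\not\ni i$ and $J\cup\{i\}$ cancel, and $\omega_i$ remains.
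\end{proof}

\section{Minimal Complexes Over the Base}\label{sec.min}

Let $B$ be a manifold with corners. A \emph{module} is a bounded sheaf of differential graded modules over the de Rham sheaf $\Om_B$. Morphisms are $\Om_B$-linear chain maps. The terms of a module are fine, so a quasi-isomorphism of modules induces one on global sections. We write $\Gamma(B,B^0;\cP)$ for the sections of $\cP=\Om_B\otimes\cV$ that vanish on $B^0$. A bounded complex of sheaves is \emph{cohomologically locally constant} (clc) if its cohomology sheaves are local systems of finite rank.

\begin{defn}
A \emph{minimal complex} is a module $\cP=\Om_B\otimes\cV$, where $\cV=\bigoplus\cV^i$ is a graded local system of finite total rank, whose differential $D$ satisfies $D(\cV^i)\subset\Om_B\otimes\cV^{<i}$.
\end{defn}

The submodules $\Om_B\otimes\cV^{\le i}$ form the \emph{degree filtration} of $\cP$. Its quotients are the de Rham complexes of the $\cV^i$, shifted to begin in degree $i$. Hence $\cH^i(\cP)\cong\cV^i$. On the stalk at $x$, this isomorphism evaluates the $\Omega^0_B\otimes\cV^i$-component of a cocycle at $x$. A quasi-isomorphism of minimal complexes is therefore invertible modulo the nilpotent ideal $\Omega_B^{>0}$, and so is an isomorphism.

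\begin{lemma}\label{lem.model}
For every clc module $\cK$, there is a quasi-isomorphism of modules $\Phi:\cP\to\cK$ with $\cP$ minimal.
\end{lemma}
\begin{proof}
Put $\cV^i=\cH^i(\cK)$. Suppose that $D$ and $\Phi$ are defined on $\cP_{<i}=\Om_B\otimes\cV^{<i}$, and that $\Phi$ is an isomorphism on $\cH^j$ for $j<i$. Consider the cone $\mathcal C=\cP_{<i}[1]\oplus\cK$, with $d(p,\kappa)=(-Dp,\Phi p+d\kappa)$. It has $\cH^j=0$ for $j<i$ and $\cH^i=\cV^i$. As $\sHom(\cV^i,\mathcal C)$ is a complex of fine sheaves,
\[ H^i\bigl(\Gamma\sHom(\cV^i,\mathcal C)\bigr)=\operatorname{Hom}(\cV^i,\cV^i). \]
Represent the identity by a cocycle $(-D,\Phi):\cV^i\to(\cP_{<i})^{i+1}\oplus\cK^i$. The cocycle condition says that $D^2=0$ and $d\Phi=\Phi D$ on $\cV^i$. Extend $D$ by the Leibniz rule and $\Phi$ linearly to $\Om_B\otimes\cV^{\le i}$. Then $\Phi$ induces the identity on $\cH^i$, which completes the induction step.
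\end{proof}

\begin{lemma}\label{lem.strict}
Let $\cK$ be a module, $\cT$ a clc complex and $\sigma:\cT\to\cK$ a morphism in $D^b(B)$. There are a minimal complex $\cP$, a morphism of modules $\Phi:\cP\to\cK$, and an isomorphism $\cP\cong\cT$ in $D^b(B)$ under which $\Phi$ becomes $\sigma$.
\end{lemma}
\begin{proof}
After replacing $\cT$ by a quasi-isomorphic bounded complex, $\sigma$ is a chain map. It extends linearly to $\Om_B\otimes\cT\to\cK$. The inclusion $\cT\to\Om_B\otimes\cT$ is a quasi-isomorphism by the Poincar\'e lemma. Now apply Lemma \ref{lem.model} to $\Om_B\otimes\cT$.
\end{proof}

Fix an integer $m$, later the dimension of the link, and place the orientation sheaf $o$ of $B$ in degree $m$. For a minimal complex $\cP$, set
\[ \cP^\vee=\sHom_{\Om_B}(\cP,\Om_B\otimes o). \]
This is a minimal complex with local system $(\cV^{m-i})^\dagger\otimes o$ in degree $i$. Indeed, its degree filtration consists of the annihilators of the terms of the degree filtration of $\cP$.

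\begin{lemma}\label{lem.basepd}
If $B$ is compact, then $(f,p)\mapsto\int_Bf(p)$ induces a perfect pairing between the cohomology groups of $\Gamma(\cP^\vee)$ and $\Gamma(B,\partial B;\cP)$.
\end{lemma}
\begin{proof}
The pairing is compatible with the differentials by Stokes' theorem. On the quotients of the two degree filtrations it is, up to sign, the Poincar\'e-Lefschetz pairing with coefficients in $\cV^i$. The $5$-lemma gives the claim.
\end{proof}

\section{Fiberwise Cotruncation and the Complex $\OI_\cP$}

\subsection{Systems of Boundary Conditions}

\begin{defn}
A \emph{boundary condition} for a bundle $\phi:H\to B$ is a $d$-stable subsheaf $\cP\subset\phi_*\Om_H$, given as the image of a degree-preserving $\Om_B$-linear map
\[ \Phi:\Om_B\otimes\cV\longrightarrow\phi_*\Om_H . \]
Here $\cV$ is a graded local system, possibly of infinite rank, and we require $\cV_x\to\Om(\phi^{-1}x)$ to be injective for every $x\in B$.
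\end{defn}

\begin{lemma}\label{lem.inj}
For every submanifold $Y\subset B$, the map $\Om_Y\otimes\cV\to\phi_*\Om_{\phi^{-1}Y}$ induced by $\Phi$ is injective.
\end{lemma}
\begin{proof}
Suppose that $\sum\phi^*\eta_i\wedge\Phi(v_i)=0$, with $\eta_i,v_i$ homogeneous and the $v_i$ linearly independent. If some $\eta_i(x)\neq0$, let $j$ be the least degree of such a form. Contract with lifts of $\xi_1,\dots,\xi_j\in T_xY$ and restrict to the fiber over $x$. The terms with $\deg\eta_i>j$ disappear, leaving
\[ \sum_{\deg\eta_i=j}\eta_i(\xi_1,\dots,\xi_j)\,\Phi(v_i)|_{\phi^{-1}x}=0 . \]
So these coefficients vanish for all $\xi_1,\dots,\xi_j$, a contradiction.
\end{proof}

We may thus identify $\cP$ with $\Om_B\otimes\cV$. We call it \emph{minimal} if it is a minimal complex. A form on $\phi^{-1}Y$ \emph{satisfies} $\cP$ if it equals $\Phi(s)$ for a section $s$ of $\Om_Y\otimes\cV$, which is then unique. A form on a fibered manifold or submanifold satisfies a condition $\cP_a$ for $\phi_a$ if its restriction to the part of $H_a$ in its domain does.

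\begin{defn}
A \emph{system} on a fibered manifold $W$ is a family $\cP=(\cP_c)$ of boundary conditions for the $\phi_c$ such that $\cP_c\subset\cK_c$, where
\[ \cK_c=\{\omega\in\phi_{c*}\Om_{H_c}\mid\omega\text{ satisfies }\cP_a\text{ for all }a<c\}. \]
For a union $W_0$ of free hypersurfaces, $\Om_\cP(W,W_0)$ is the complex of forms on $W$, smooth up to the boundary, which satisfy all $\cP_c$ and vanish on $W_0$.
\end{defn}

Since $\phi_c=\phi_{ac}\phi_a$, the sheaf $\cK_c$ is a module on $B_c$. Systems restrict to fibered submanifolds, and minimality is preserved.

\begin{lemma}\label{lem.ext} (Extension.)
Let $\omega_i$ be forms on free hypersurfaces $Z_i$ of $W$ which satisfy $\cP$ and agree on the pairwise intersections. Then they are the restrictions of a form in $\Om_\cP(W)$.
\end{lemma}
\begin{proof}
We extend the data over $H_l,H_{l-1},\dots,H_2$ in turn. Suppose that matching forms are given on the $Z_i$ and on the $H_c$ with $c>a$, and that they satisfy $\cP_2,\dots,\cP_a$. Their restrictions to $H_a$ come from $\cV_a$-valued forms on faces of $B_a$. These agree on intersections by Lemma \ref{lem.inj}, so they extend to a form $s$ on $B_a$ by Lemma \ref{lem.corner}. Put $\Phi_a(s)$ on $H_a$. It matches the earlier data and satisfies $\cP_a$. It also satisfies $\cP_2,\dots,\cP_{a-1}$, because $\cP_a\subset\cK_a$. After the last step, Lemma \ref{lem.corner} extends the data to $W$.
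\end{proof}

\begin{lemma}\label{lem.filt} (Filtration.)
Let $R_a\subset\Om_\cP(W,W_0)$ be the subcomplex of forms vanishing on $H_{>a}$. Then $R_1=\Om(W,W_0\cup H_{>1})$, and restriction to $H_a$ induces an isomorphism
\[ R_a/R_{a-1}\cong\Gamma(B_a,B_a^0;\cP_a),\qquad B_a^0=\phi_a\bigl(H_a\cap(W_0\cup H_{>a})\bigr). \]
\end{lemma}
\begin{proof}
The map is well-defined and injective by Lemma \ref{lem.inj}. For surjectivity, forget the bundles $\phi_e$ with $e\ge a$, and apply Lemma \ref{lem.ext} to the given form on $H_a$ and to zero on $W_0\cup H_{>a}$.
\end{proof}

In particular, a minimal system on a compact fibered manifold has finite-dimensional cohomology.

\begin{lemma}\label{lem.poinc} (Poincar\'e Lemma.)
Let $L$ be a resolved pseudomanifold, $Y$ a contractible manifold with corners, and $\cP$ any minimal system on $Y\times L$.
\begin{enumerate}
\item For a contractible submanifold $Y'\subset Y$, the restriction $\Om_\cP(Y\times L)\to\Om_\cP(Y'\times L)$ is a quasi-isomorphism.
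\item If $Y_0$ is a contractible union of boundary hypersurfaces of $Y$, then $\Om_\cP(Y\times L,Y_0\times L)$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
Refine the filtration of Lemma \ref{lem.filt} by the degree filtrations. Restriction preserves the result. In (1), the quotients are de Rham complexes with local coefficients of $Y\times(L,\partial L)$ and of the pairs $Y\times(B_a,\partial B_a)$, where the $B_a$ are the bases belonging to $L$. In (2), $Y$ is replaced by $(Y,Y_0)$. Both claims follow from homotopy invariance of cohomology with local coefficients.
\end{proof}

Applying (1) to the trivializations of Definition \ref{def.res}, we obtain:

\begin{cor}\label{cor.clc}
If $\cP_2,\dots,\cP_{c-1}$ is a minimal system on $M$, then $\cK_c$ is clc, and restriction induces $\cH^\bullet(\cK_c)_x\cong H^\bullet(\Om_\cP(L_x))$ for every $x\in B_c$.
\end{cor}

\subsection{Cotruncation Systems}

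\begin{defn}\label{def.cotr}
A \emph{$\bar p$-cotruncation system} is a minimal system $\cP$ on $M$ such that, for every $c$, one has $\cV_c^i=0$ for $i<k_c$, and $\cP_c\subset\cK_c$ induces an isomorphism on $\cH^i$ for $i\ge k_c$. We set
\[ \OI_\cP(X)=\Om_\cP(M),\qquad HI^\bullet_\cP(X)=H^\bullet(\OI_\cP(X)). \]
\end{defn}

Restriction to the interior embeds $\OI_\cP(X)$ in $\Om(X-\Sigma)$. By Corollary \ref{cor.clc}, the condition says that each stalk $\cV_{c,x}$ is a space of cocycle representatives for $H^{\ge k_c}(\Om_\cP(L_x))$. Hence a cotruncation system restricts to one on every link.

\begin{lemma}\label{lem.next}
Let $\cP_2,\dots,\cP_{c-1}$ satisfy Definition \ref{def.cotr}. Let $\Phi$ be a morphism to $\cK_c$ from a minimal complex with $\cV^{<k_c}=0$, which is an isomorphism on $\cH^i$ for $i\geq k_c$. Then $\Phi$ is injective, and its image is a condition $\cP_c$ satisfying Definition \ref{def.cotr}.
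\end{lemma}
\begin{proof}
By minimality, $d\Phi(v)$ vanishes on $L_x$ for $v\in\cV_x$. The resulting map $\cV_x\to H^\bullet(\Om_\cP(L_x))$ is the map induced by $\Phi$ on stalk cohomology, so it is injective. Therefore $\cV_x\to\Om(L_x)$ is injective, and Lemma \ref{lem.inj} applies.
\end{proof}

\section{Integration and Poincar\'e Duality}

In this section $X$ is oriented. Integration along the fibers of $\phi_c$ is an $\Om_{B_c}$-linear map $\int_{\phi_c}:\phi_{c*}\Om_{H_c}\to\Om_{B_c}\otimes o$, with $o$ in degree $m=c-1$. It commutes with restriction to submanifolds of $B_c$. Put $\langle\kappa,\kappa'\rangle=\int_{\phi_c}\kappa\wedge\kappa'$.

\begin{defn}
Two systems $\cP,\cP'$ are \emph{orthogonal} if $\langle\cP_c,\cP'_c\rangle=0$ for every $c$.
\end{defn}

Objects built from $\cP'$ will carry a prime. Orthogonality is inherited by links. If forms $\omega,\eta$ satisfy orthogonal conditions $\cP_c,\cP'_c$, then $\int_{H_c}\omega\wedge\eta=0$. By Stokes' theorem, integration over the compact manifold $M$ thus induces a pairing
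\begin{equation}\label{eq.pair}
H^r(\Om_\cP(M))\times H^{n-r}(\Om_{\cP'}(M))\longrightarrow\R
\end{equation}
for orthogonal systems.

\begin{lemma}\label{lem.theta} (Fiberwise Duality.)
Let $(\cP_a)_{a<c}$ and $(\cP'_a)_{a\le c}$ satisfy Definition \ref{def.cotr} for $\bar p$ and $\bar q$, respectively, and be orthogonal for $a<c$. Suppose that (\ref{eq.pair}) is perfect for the links $L_x$, $x\in B_c$. Then
\[ \theta:\cK_c\longrightarrow(\cP'_c)^\vee,\qquad\theta(\kappa)=\langle\kappa,-\rangle, \]
is a morphism of modules and an isomorphism on $\cH^i$ for $i<k_c$. Its target has $\cH^i=0$ for $i\ge k_c$.
\end{lemma}
\begin{proof}
The boundary terms in the fiberwise Stokes formula for $\kappa\wedge\kappa'$ are integrals along the fibers of $H_a\cap H_c\to B_c$, $a<c$. This map factors through $\phi_a$, and $\kappa,\kappa'$ satisfy $\cP_a,\cP'_a$. So these terms vanish, and $\theta$ is a morphism. On stalk cohomology it is the map
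\[ H^i(\Om_\cP(L_x))\longrightarrow(\cV'^{\,c-1-i}_{c,x})^\dagger \]
given by integration over $L_x$. If $i<k_c$, then $c-1-i\ge k_c^*$, so $\cV'^{\,c-1-i}_{c,x}=H^{c-1-i}(\Om_{\cP'}(L_x))$ and the map is an isomorphism by hypothesis. If $i\ge k_c$, the target is zero.
\end{proof}

\begin{thm}\label{thm.pd} (Generalized Poincar\'e Duality.)
\begin{enumerate}
\item For orthogonal cotruncation systems $\cP,\cP'$ of complementary perversities, integration induces a nondegenerate form $HI^r_\cP(X)\times HI^{n-r}_{\cP'}(X)\to\R$.
\item Every cotruncation system is orthogonal to some cotruncation system of the complementary perversity.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We use induction on $n$, so that Lemma \ref{lem.theta} is available for all $c$. Let $F_c$ be the complex of forms on $M$ satisfying $\cP_2,\dots,\cP_c$. Let $R'_c\subset\Om_{\cP'}(M)$ consist of the forms vanishing on $H_{>c}$. We show by induction on $c$ that $\int_M$ pairs $H^r(F_c)$ perfectly with $H^{n-r}(R'_c)$. For $c=1$ this is Poincar\'e-Lefschetz duality, and for $c=n$ it is the assertion.

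By Lemmas \ref{lem.ext} and \ref{lem.filt}, restriction to $H_c$ gives exact sequences
\begin{gather*}
0\to F_c\to F_{c-1}\to\Gamma(\cK_c/\cP_c)\to0,\\
0\to R'_{c-1}\to R'_c\to\Gamma(B_c,\partial B_c;\cP'_c)\to0 .
\end{gather*}
By orthogonality, $\theta$ factors through $\cK_c/\cP_c$. This module has the cohomology sheaves of $\cK_c$ below degree $k_c$ and no others. So $\cK_c/\cP_c\to(\cP'_c)^\vee$ is a quasi-isomorphism by Lemma \ref{lem.theta}. By Lemma \ref{lem.basepd}, $\int_{H_c}$ pairs the cohomology groups of the two right-hand terms perfectly.

The three pairings map the long exact sequence of the first row to the dual of that of the second. The square formed by the two inclusions commutes trivially. For $\omega\in F_{c-1}$ and $\eta\in R'_c$, Stokes' theorem gives
\[ \int_Md\omega\wedge\eta+(-1)^{\deg\omega}\int_M\omega\wedge d\eta=\int_{H_c}\omega\wedge\eta, \]
since the faces $H_a$, $a<c$, contribute nothing by orthogonality, and $\eta$ vanishes on $H_{>c}$. Taking $\eta$ closed and $d\omega\in F_c$, and then $\omega$ closed and $d\eta\in R'_{c-1}$, shows that the two squares involving connecting maps commute up to sign. The $5$-lemma completes the step.

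(2) By symmetry, we may start from $\cP'$ and construct $\cP$. Suppose that $\cP_a$ has been found for $a<c$. By (1), applied to the links, Lemma \ref{lem.theta} holds. Choose a minimal model of $\cK_c$ by Lemma \ref{lem.model}, and let $\psi:\cQ\to\cK_c$ be its restriction to the submodule generated in degrees less than $k_c$. Then $\theta\psi$ is a quasi-isomorphism of minimal complexes, hence an isomorphism. Consequently,
\[ \cK_c=\psi(\cQ)\oplus\ker\theta, \]
and $\ker\theta$ carries exactly the cohomology sheaves of $\cK_c$ in degrees at least $k_c$. By Lemmas \ref{lem.model} and \ref{lem.next}, a minimal model of $\ker\theta$ provides $\cP_c$. It is orthogonal to $\cP'_c$ by construction.
\end{proof}

In depth $1$, the usual way of making a complement to a Lagrangian subspace isotropic gives self-duality, with no counterpart of the local duality obstructions of \cite{BC}.

\begin{prop}
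Suppose that $X$ has depth $1$ and only strata of even codimension. If $X$ has a middle perversity cotruncation system, then it has one which is orthogonal to itself.
\end{prop}
\begin{proof}
The faces are disjoint, so we treat one $c=2k$ at a time. Let $\cP'_c$ be the given condition, and take $\theta,\psi$ as in the preceding proof. Put $t=\psi(\theta\psi)^{-1}\theta:\cP'_c\to\cK_c$. Then $\langle tv,w\rangle=\langle v,w\rangle$ for $v,w\in\cP'_c$, and by graded symmetry also $\langle v,tw\rangle=\langle v,w\rangle$. Furthermore $\langle tv,tw\rangle=0$, because a product of two generators of $\cQ$ has degree at most $2k-2$, which is less than the fiber dimension. Hence the image of $v\mapsto v-\frac12tv$ is orthogonal to itself. As $t$ is zero on cohomology sheaves, Lemma \ref{lem.next} applies to this map.
\end{proof}

\section{The de Rham Theorem}\label{sec.derham}

\subsection{Background on Intersection Space Complexes}

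Let $j_c:U_{c-1}\hookrightarrow U_c$ and $i_c:S_c\hookrightarrow U_c$ be the inclusions. The following notion is due to \cite{AB}.

\begin{defn}\label{def.is}
An \emph{intersection space complex} of perversity $\bar p$ is an object $\cI\in D^b(X)$, with an isomorphism $\cI|_{U_1}\cong\R$, such that for every $c\ge2$:
\begin{enumerate}
\item $\cH^r(\cI|_{S_c})=0$ for $r<k_c$;
\item the attaching map $\cI|_{S_c}\to i_c^*Rj_{c*}(\cI|_{U_{c-1}})$ is an isomorphism on $\cH^r$ for $r\ge k_c$.
\end{enumerate}
\end{defn}

It is proved in \cite{AB} (see the summary in \S2.2 there) that every intersection space pair determines an intersection space complex whose hypercohomology is the cohomology of the pair.

In depth $1$ this can be seen directly. Let $f:E_{<k}\to\partial M$ be a fiberwise truncation of the link bundle, as in \cite{Ban10,BC}. Thus $E_{<k}$ is a bundle over $\Sigma$ with fibers $L_{<k}$, which we take to be finite CW-complexes, and $f$ is a bundle map. On fibers, $f$ is a homology isomorphism below the cutoff degree $k$, and $L_{<k}$ has no homology in degrees at least $k$. The intersection space $I^{\bar p}X$ is the mapping cone of $E_{<k}\to M$. Let $Z$ be the mapping cylinder, with free end $Z'$, and extend $\pi$ to $\rho:Z\to X$ by the bundle projection. Put
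\begin{equation}\label{eq.If}
\cI_f=R\rho_*\R_{Z,Z'},
\end{equation}
where $\R_{Z,Z'}$ is the constant sheaf on $Z-Z'$, extended by zero. At $x\in\Sigma$, the attaching map on stalk cohomology is $H^\bullet(L_x,L_{<k})\to H^\bullet(L_x)$. So $\cI_f$ is an intersection space complex, and $\HH^\bullet(X;\cI_f)=H^\bullet(Z,Z')=\widetilde H^\bullet(I^{\bar p}X)$.

\subsection{Sheaves of Cotruncated Forms}

Given a minimal system $\cP_2,\dots,\cP_c$, let $\cF_c$ be the complex of sheaves on $X$ whose sections over $O$ are the forms on $\pi^{-1}O$ satisfying these conditions. Thus $\cF_1=\pi_*\Om_M$ represents the derived direct image of the constant sheaf on $U_1$. For a complete system we put $\cA_\cP=\cF_n$. Then $\Gamma(\cA_\cP)=\OI_\cP(X)$, and $\cA_\cP=\cF_c$ on $U_c$.

\begin{lemma}\label{lem.sheaf}
The terms of $\cF_c$ are soft. Over $U_c$, the following hold:
\begin{enumerate}
\item $\cF_{c-1}\to Rj_{c*}j_c^*\cF_{c-1}$ is an isomorphism;
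\item restriction to $H_c$ is a quasi-isomorphism $i_c^*\cF_{c-1}\to\cK_c|_{S_c}$;
\item $0\to\cF_c\to\cF_{c-1}\to i_{c*}\bigl((\cK_c/\cP_c)|_{S_c}\bigr)\to0$ is exact.
\end{enumerate}
Statements (1) and (2) do not require $\cP_c$ to be defined.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem.filt} to the fibered manifolds $\pi^{-1}O$. It filters $\cF_c$ with quotients that are direct images of fine sheaves under the proper maps $\pi$ and $\pi_a$. These are soft, and an extension of soft sheaves is soft.

A point $x\in S_c$ has a basis of neighborhoods $O$ with $\pi^{-1}O\cong Y\times[0,\epsilon)\times L_x$, where $Y$ is a ball. Over $O$, the maps in (1) and (2) are the restrictions to $Y\times(0,\epsilon)\times L_x$ and to $Y\times\{0\}\times L_x$. Both are quasi-isomorphisms by Lemma \ref{lem.poinc}. Statement (3) follows from Lemma \ref{lem.ext}.
\end{proof}

\begin{thm}\label{thm.derham} (De Rham Theorem.)
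For every $\bar p$-cotruncation system $\cP$, the complex $\cA_\cP$ is an intersection space complex with hypercohomology $HI^\bullet_\cP(X)$. Conversely, for every intersection space complex $\cI$ of perversity $\bar p$, there are a $\bar p$-cotruncation system $\cP$ and an isomorphism $\cI\cong\cA_\cP$ in $D^b(X)$ which is the identity of $\R$ over $U_1$.
\end{thm}
\begin{proof}
By Lemma \ref{lem.sheaf} and the $5$-lemma, the attaching map of $\cA_\cP$ along $S_c$ is isomorphic to the inclusion $\cP_c\subset\cK_c$ over $S_c$. Together with softness, this proves the first assertion.

Given $\cI$, suppose that we have constructed $\cP_a$ for $a<c$ and an isomorphism $\cI\cong\cF_{c-1}$ over $U_{c-1}$. We now work over $U_c$. By Lemma \ref{lem.sheaf}(1), adjunction gives a morphism $g:\cI\to\cF_{c-1}$ extending this isomorphism. By Lemma \ref{lem.sheaf}(2), the attaching map $i_c^*g$ becomes a morphism
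\[ \sigma:i_c^*\cI\longrightarrow\cK_c|_{S_c}. \]
Definition \ref{def.is} and Corollary \ref{cor.clc} show that $i_c^*\cI$ is clc.

Let $u:S_c\hookrightarrow B_c$ be the inclusion. Every point of $B_c$ has a basis of contractible neighborhoods with contractible trace on $S_c$. Therefore $Ru_*$ preserves clc complexes, and $\cK_c\cong Ru_*u^*\cK_c$. Apply Lemma \ref{lem.strict} to $Ru_*\sigma$. The resulting morphism satisfies the hypotheses of Lemma \ref{lem.next}, since these concern local systems and hold over $S_c$. We obtain a condition $\cP_c$ whose inclusion into $\cK_c$ is, over $S_c$, isomorphic to $\sigma$.

It remains to compare $\cI$ with $\cF_c$. The cone of $g$ is supported on $S_c$, so there is a distinguished triangle
\[ \cI\stackrel g\longrightarrow\cF_{c-1}\stackrel h\longrightarrow i_{c*}\mathcal C\stackrel{+1}\longrightarrow . \]
Restrict it to $S_c$ and compare it with the triangle of $\cP_c\subset\cK_c$. This gives an isomorphism $\mathcal C\cong(\cK_c/\cP_c)|_{S_c}$ under which $i_c^*h$ is the quotient map. By adjunction, $h$ is determined by $i_c^*h$. So $h$ is identified with the surjection of Lemma \ref{lem.sheaf}(3), and we get an isomorphism $\cI\cong\cF_c$ over $U_c$ which commutes with the maps to $\cF_{c-1}$. It extends the previous isomorphism, completing the induction.
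\end{proof}

\begin{cor}\label{cor.spaces}
The real cohomology of every intersection space pair of $X$ in the sense of \cite{AB} is isomorphic to $HI^\bullet_\cP(X)$ for some cotruncation system $\cP$. In depth $1$, the same holds for $\widetilde H^\bullet(I^{\bar p}X)$, for any fiberwise truncation of any link bundle.
\end{cor}

\section{The Differential Graded Algebra Structure}

\subsection{Flat Link Bundles}

We let $S$ run through the components of the $B_c$, and write $H_S\to S$ for the part of $\phi_c$ over $S$.

\begin{defn}
A \emph{compact flat structure} on $X$ assigns to each $S$ a model link $L_S$, a compact Lie group $G_S$ acting smoothly on $L_S$, and an atlas of $H_S\to S$ with locally constant transition functions in $G_S$. For $S'$ of smaller codimension than $S$, we require:
\begin{enumerate}
\item the face of $L_S$ belonging to $S'$ is a flat $G_{S'}$-bundle with fiber $L_{S'}$, and $G_S$ acts on it by automorphisms of flat $G_{S'}$-bundles;
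\item each chart $O\times L_S\to H_S$ identifies the product of $O$ and this face with the corresponding part of $H_{S'}$, as flat $G_{S'}$-bundles.
\end{enumerate}
\end{defn}

In depth $1$ this is the hypothesis of \cite{Ban16}, since isometry groups of closed manifolds are compact. The spaces of \cite{Ess} are included by taking the trivial group at the bottom stratum. Twisted examples of any depth arise by iteration. If a torus acts on a space preserving its compact flat structure, take a flat bundle over a closed manifold with fiber the suspension of the space and holonomy in the torus. The depth increases by one, and the torus acts again.

A $G_S$-invariant subcomplex $T\subset\Om(L_S)$ defines a local system $\cT$ on $S$. Pulling back forms in the flat charts gives a boundary condition $\Om_S\otimes\cT$. We call a cotruncation system \emph{invariant} if it arises in this way from invariant spaces $V_S$ of closed forms.

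\begin{thm}\label{thm.flat} (Flat Link Bundles.)
Let $X$ have a compact flat structure.
\begin{enumerate}
\item For every perversity there is an invariant cotruncation system $\cP$.
\item For every such $\cP$, the complex $\OI_\cP(X)$ lies in a sub-DGA $\widehat\Omega I^\bullet_\cP(X)$ of $\Om(M)$, and the inclusion is a quasi-isomorphism.
\item If $X$ is oriented, any two invariant systems of complementary perversities are orthogonal. The pairing of Theorem \ref{thm.pd} is also given by integrating forms from the two DGAs.
\item Up to isomorphism, $HI^\bullet_\cP(X)$ depends only on the flat structure and the perversity.
\end{enumerate}
\end{thm}
\begin{proof}
Each construction proceeds by induction on the codimension $c$ of $S$. Write $L=L_S$, $G=G_S$, $k=k_c$. The earlier choices define conditions on $L$. By the two compatibility requirements, $G$ preserves these conditions, and a form on $L$ satisfying them pulls back, in a flat chart, to a section of $\cK_c$.

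(1) The complex $A=\Om_\cP(L)$ is a closed invariant subspace of the Fr\'echet space $\Om(L)$, since its defining conditions are pointwise on the bases and have finite rank. Its cohomology is finite-dimensional, so $dA$ is closed by the open mapping theorem. Thus the projection from cocycles to $H^\bullet(A)$ is continuous, and so is the $G$-action on $H^\bullet(A)$. Averaging a linear choice of cocycle representatives over $G$ gives an equivariant choice $\sigma:H^\bullet(A)\to A$. Take $V_S=\sigma(H^{\ge k}(A))$.

(2) A form is \emph{$G$-finite} if its orbit spans a finite-dimensional space. We construct invariant sub-DGAs $T_S\subset\Omega^{\ge k}(L)$ of $G$-finite forms, such that $V_S\subset T_S$ is a quasi-isomorphism and the associated conditions form a system $\widehat\cP$.

Spaces of $G$-finite forms are semisimple $G$-modules. So, once $T_S$ is constructed, $V_S\subset T_S$ is an equivariant homotopy equivalence, and it induces a homotopy equivalence on forms over the base relative to any faces. By Lemma \ref{lem.filt} and the induction hypothesis, the inclusion
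\[ A\subset\widehat A:=\Om_{\widehat\cP}(L) \]
is therefore a quasi-isomorphism. The complex $\widehat A$ is a DGA, since each earlier condition is closed under products.

Let $\widehat A_{\rm fin}\subset\widehat A$ be the sub-DGA of $G$-finite forms. We claim that this inclusion is a quasi-isomorphism. It is onto on cohomology, because the map $\sigma$ from (1) takes values in $\widehat A_{\rm fin}$. By compactness of the bases, each form in $\widehat A$ satisfies the conditions given by some finite-dimensional invariant subspaces of the earlier $T_{S'}$. So $\widehat A$ is a union of closed invariant subspaces of $\Om(L)$, and it is preserved by the isotypic projections of $G$. If $\omega=d\eta$ is $G$-finite and $\eta\in\widehat A$, choose a finite sum $e$ of such projections with $e\omega=\omega$. Then $\omega=d(e\eta)$ with $e\eta\in\widehat A_{\rm fin}$, which proves the claim.

By semisimplicity, choose an invariant complement $T_S^k\supset V_S^k$ to $d\widehat A^{k-1}_{\rm fin}$ in $\widehat A^k_{\rm fin}$. Put $T_S^r=\widehat A^r_{\rm fin}$ for $r>k$ and $T_S^r=0$ for $r<k$. This subcomplex has cohomology $H^{\ge k}(A)\cong V_S$. It is closed under products because $2k>k$. This completes the induction. Finally, set $\widehat\Omega I^\bullet_\cP(X)=\Om_{\widehat\cP}(M)$ and apply Lemma \ref{lem.filt} once more.

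(3) A product of forms on $L$ of degrees at least $k_c$ and $k_c^*$ vanishes, as $k_c+k_c^*>\dim L$. So the enlarged systems, and with them the minimal ones, are orthogonal.

(4) Let $V_S^0,V_S^1$ be two choices. We construct a minimal system on $[0,1]\times M$ which restricts to them at the ends. It will be generated by invariant spaces $\widetilde V_S$ of closed forms on $[0,1]\times L_S$. Let $\widetilde A$ be the complex of forms on $[0,1]\times L$ satisfying the earlier conditions. By Lemma \ref{lem.poinc}, restriction to each slice is a quasi-isomorphism. This gives equivariant isomorphisms $\sigma_t:H^{\ge k}(\widetilde A)\to V_S^t$ for $t=0,1$.

Choose linear cocycle representatives $\tau:H^{\ge k}(\widetilde A)\to\widetilde A$, and write $\sigma_t-\tau|_{\{t\}\times L}=dh_t$. By Lemma \ref{lem.ext}, the $h_t$ extend to a linear map $h$ into $\widetilde A$. Average $\tau+dh$ over $G$, which does not change it at the ends, and let $\widetilde V_S$ be the image. It injects into the cohomology of every slice, so it defines the next condition. Lemma \ref{lem.poinc} for $[0,1]\times M$ now gives the isomorphism.
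\end{proof}

\begin{example}
In the setting of \cite{Ban16}, let $V_S$ consist of the harmonic forms of degree at least $k$. Let $T$ be Banagl's cotruncation, which is $\ker d^*$ in degree $k$ and contains all forms of higher degree. The Green operator shows that $V_S\subset T$ is an equivariant homotopy equivalence. So $\OI_\cP(X)$ is quasi-isomorphic to the complex of forms satisfying $\Om_S\otimes\cT$. Banagl's complex is the subcomplex of the latter consisting of forms constant along a fixed collar. Both surject onto $\Gamma(\Om_S\otimes\cT)$, with kernels that compute $H^\bullet(M,\partial M)$. Hence $HI^\bullet_\cP(X)$ and its pairing are those of \cite{Ban16}.
\end{example}

\subsection{Small Strata}

Now let $\cP$ be any $\bar p$-cotruncation system. Write $A=\OI_\cP(X)$ and $R_c=A\cap\Om(M,H_{>c})$.

\begin{lemma}\label{lem.van}
If $r\ge k_a+b_a$ for all $a\le c$ with $H_a\ne\varnothing$, then
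\[ H^r\bigl(\Om(M,H_{>c})/R_c\bigr)=0 . \]
\end{lemma}
\begin{proof}
Filter $\Om(M,H_{>c})$ by imposing $\cP_2,\dots,\cP_c$ one at a time. The last term is $R_c$. By Lemma \ref{lem.ext}, the quotients are $\Gamma(\cK_a^0/\cP_a^0)$, where the superscript denotes sections vanishing on $H_a\cap H_{>c}$. At points of $\partial_eB_a$ with $e>c$, the stalks of $\cK_a^0$ are acyclic by Lemma \ref{lem.poinc}(2), and those of $\cP_a^0$ by the degree filtration. Elsewhere the quotient equals $\cK_a/\cP_a$. So it is a complex of fine sheaves on a $b_a$-dimensional manifold, with cohomology sheaves only in degrees less than $k_a$. Its global cohomology vanishes in degrees at least $k_a+b_a$.
\end{proof}

\begin{thm}\label{thm.small} (Small Strata.)
Suppose that $b_c\le k_c$ whenever $H_c\ne\varnothing$.
\begin{enumerate}
\item There is a sub-DGA $\widehat A\subset\Om(M)$ containing $\OI_\cP(X)$ such that the inclusion is a quasi-isomorphism.
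\item If all the inequalities are strict, the induced product on $HI^\bullet_\cP(X)$ is independent of the choices made in constructing $\widehat A$. It agrees with the product induced by any morphism $\mu:\cA_\cP\otimes\cA_\cP\to\cA_\cP$ in $D^b(X)$ which restricts to the multiplication of $\R$ on $U_1$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Define subcomplexes $J\subset N\subset\Om(M)$ by
\begin{align*}
N^r&=\{\omega\in\Omega^r(M)\mid\omega|_{H_e}=0\text{ whenever }r<k_e\},\\
J^r&=\{\omega\in\Omega^r(M)\mid\omega|_{H_e}=0\text{ whenever }r<2k_e\}.
\end{align*}
We have $A\subset N$, because $\cP_e$ is zero below degree $k_e$. If two degrees add up to less than $2k_e$, one of them is less than $k_e$. So $N\wedge N\subset J$, and \emph{every subcomplex between $J$ and $N$ is a DGA}. As $k_e$ is nondecreasing, $J^r=\Omega^r(M,H_{>c(r)})$, where $c(r)$ is the largest $c\le n$ with $2k_c\le r$, or $1$ if there is none.

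Put $C=(A+J)/A$. A cocycle in $C^r$ is represented by some $\omega\in J^r$ with $d\omega\in A$. Let $c=c(r)$. Then $d\omega\in R_c$, and $r\ge2k_a\ge k_a+b_a$ for all $a\le c$ with $H_a\neq\varnothing$. By Lemma \ref{lem.van},
\begin{equation}\label{eq.prim}
\omega-d\beta\in R_c\quad\text{for some }\beta\in\Omega^{r-1}(M,H_{>c}).
\end{equation}
This $\beta$ lies in $N$: if $r-1<k_e$, then $r\le k_e<2k_e$, so $e>c$.

Choose forms $\omega_\lambda$ representing a homogeneous basis of $H^\bullet(C)$, and corresponding $\beta_\lambda$ as in (\ref{eq.prim}). Set
\[ \widehat A=A+J+\operatorname{span}\{\beta_\lambda\}. \]
This is a subcomplex between $J$ and $N$, hence a DGA. The $\beta_\lambda$ are linearly independent modulo $A+J$, since a relation among them would give one among the classes $[\omega_\lambda]$. In the exact sequence
\[ 0\to C\to\widehat A/A\to\widehat A/(A+J)\to0, \]
the last complex therefore has basis $\{\beta_\lambda\}$ and zero differential. The connecting map sends $\beta_\lambda$ to $[\omega_\lambda]$, so it is an isomorphism. Thus $\widehat A/A$ is acyclic.

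(2) Let $\alpha,\alpha'\in A$ be closed, of degrees $i,j$. Put $r=i+j$ and $c=c(r)$. Expanding the class of $\alpha\wedge\alpha'\in J^r$ in the basis of $H^r(C)$ gives
\[ \alpha\wedge\alpha'=\gamma+d\Bigl(\zeta+\sum t_\lambda\beta_\lambda\Bigr),\qquad\gamma\in A^r,\quad\zeta\in J^{r-1}. \]
The product defined by $\widehat A$ is $[\gamma]$. The forms $\zeta$ and $\beta_\lambda$ occurring here vanish on $H_{>c}$. So $\gamma$ is a cocycle of $R_c$ which is cohomologous to $\alpha\wedge\alpha'$ in $\Om(M,H_{>c})$. By strictness, Lemma \ref{lem.van} applies in degree $r-1$, so
\[ H^r(R_c)\longrightarrow H^r(M,H_{>c}) \]
is injective. This characterizes $[\gamma]$ independently of the choices.

We check that $\mu$ satisfies the same characterization. Say $i\le j$; the other case is symmetric. Then $i<k_e$ for all $e>c$, so $\HH^i(X-U_c;\cA_\cP)=0$ by Definition \ref{def.is}(1). As $\cA_\cP$ is soft, we may choose $\alpha$ within its class to have compact support in $U_c$. Then $\mu$ yields a product class in the compactly supported hypercohomology of $U_c$. It is represented by a cocycle $\gamma'\in A$ with compact support in $U_c$, so $\gamma'\in R_c$.

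The composition of $\mu$ with $\cA_\cP\subset\cF_1$ equals the wedge product in $D^b(X)$. Indeed, $\cF_1$ is the derived direct image of $\R$ from $U_1$, so morphisms into it are determined over $U_1$. Hence $\gamma'-\alpha\wedge\alpha'$ is the differential of a section of $\cF_1$ with compact support in $U_c$. Such a section vanishes on $H_{>c}$, and we conclude that $[\gamma']=[\gamma]$.
\end{proof}

\begin{cor}\label{cor.ring} (Multiplicative de Rham Theorem.)
Let $X$ have depth $1$, with $b_c<k_c$ for all singular strata. For every fiberwise truncation of the link bundle, the isomorphism $\widetilde H^\bullet(I^{\bar p}X)\cong HI^\bullet_\cP(X)$ is a ring isomorphism.
\end{cor}
\begin{proof}
Multiplication on $\R_{Z,Z'}$ gives a morphism $\cI_f\otimes\cI_f\to\cI_f$ for the complex (\ref{eq.If}). It induces the cup product of $H^\bullet(Z,Z')$ and restricts to multiplication on $U_1$. Transport it to $\cA_\cP$ by Theorem \ref{thm.derham}, and apply Theorem \ref{thm.small}(2).
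\end{proof}

\subsection{Sharpness of the Dimension Bound}

\begin{prop}\label{prop.sharp}
Let $k\ge2$ be even. There is a compact oriented pseudomanifold $X^{3k+1}$ of depth $1$, whose singular strata have dimension $k+1$ and middle perversity cutoff degree $k$, with the following properties. Middle perversity intersection space complexes exist on $X$. For each such complex $\cI$, the image of
\[ \HH^\bullet(X;\cI)\longrightarrow H^\bullet(X-\Sigma) \]
is not closed under the cup product.
\end{prop}
\begin{proof}
Rationally, $BSO(k+1)$ is a product of Eilenberg-MacLane spaces corresponding to $p_1,\dots,p_{k/2}$. So there is an oriented vector bundle of rank $k+1$ over $S^{2k}$ with $p_{k/2}\ne0$. Pull it back by a map of degree one to a bundle $\xi$ over $S^{k+1}\times S^{k-1}$, and let $E$ be the sphere bundle of $\xi$. Let $x\in H^k(E)$ be the Euler class of its vertical tangent bundle. Since $k$ is even, $x$ is nonzero on the fiber $S^k$. By the Leray-Hirsch theorem, $H^\bullet(E)$ is free over $H^\bullet(S^{k+1}\times S^{k-1})$ on $1$ and $x$. Therefore
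\[ H^k(E)=\R x,\qquad x^2=p_{k/2}(\xi)\ne0\ \text{ in }H^{2k}(E). \]

Regard $E$ as a bundle over $S^{k+1}$. Its fiber is $L=S^{k-1}\times S^k$, because $\xi$ is trivial on $\mathrm{pt}\times S^{k-1}$. Let $M=E\times[0,1]$, with both ends fibered in this way, and let $X$ be the associated pseudomanifold. Its singular strata are two copies of $S^{k+1}$. Their codimension is $2k$, so the cutoff degree is $k$. Let $y$ be pulled back from a generator of $H^{k-1}(S^{k-1})$. Closed forms representing $x$ and $xy$ restrict to a basis of $H^{\ge k}(L)$, so they generate a cotruncation system. Hence intersection space complexes exist.

By Theorem \ref{thm.derham}, any $\cI$ is isomorphic to some $\cA_\cP$. At either end, the local system of $\cP$ is constant, of rank one in each of the degrees $k$ and $2k-1$, and zero otherwise. By the degree filtration, $\Gamma(S^{k+1};\cP)$ can have cohomology only in the degrees $k,2k-1,2k+1,3k$. Its $H^k$ is one-dimensional and maps nontrivially to $H^k(L)$, hence onto $H^k(E)=\R x$.

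The exact sequence
\[ 0\to\OI_\cP(X)\to\Om(M)\to\Om(\partial M)/\Gamma(\cP)\to0 \]
now shows that $x$ lies in the image of $HI^k_\cP(X)\to H^k(M)=H^k(E)$. On the other hand, $HI^{2k}_\cP(X)\to H^{2k}(E)$ factors through $H^{2k}(\Gamma(S^{k+1};\cP))=0$. So $x^2$ is not in the image.
\end{proof}

Consequently, no product on $\HH^\bullet(X;\cI)$ makes restriction to the top stratum multiplicative. Nor can this restriction be induced by a map from $X-\Sigma$ to a space or a pair of spaces, even rationally.

\section{Reductive Borel-Serre Compactifications}\label{sec.rbs}

Sections \ref{sec.prep}--\ref{sec.derham} hold verbatim with complex coefficients, which we now use. Let $G$ be a connected reductive group over $\mathbb Q$, let $\Gamma$ be a neat arithmetic subgroup, and let $\widehat X$ be the reductive Borel-Serre compactification of the associated locally symmetric space. Its strata $X_P$ are indexed by the $\Gamma$-conjugacy classes of rational parabolic subgroups. It is smoothly stratified, and its resolution is the total boundary blow-up of the Borel-Serre compactification \cite[\S7]{Alb}.

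We recall Saper's $\mathcal L$-modules from \cite[\S5]{Sap05}; proofs are given in \cite{Sap}. In this section, $L_P$ is the Levi quotient of $P$, and $\mathfrak n_P^Q$ is the Lie algebra of the quotient of the unipotent radicals of $P\le Q$. An \emph{$\mathcal L$-module} $\cM$ on an open union of strata consists of graded regular $L_P$-modules $E_P$ and morphisms $f_{PQ}:H(\mathfrak n_P^Q;E_Q)\to E_P$ of degree one, for $P\le Q$, such that
\[ \sum_{P\le Q\le R}f_{PQ}\circ H(\mathfrak n_P^Q;f_{QR})=0\qquad\text{for all }P\le R. \]
For the inclusion $i_P$ of $X_P$, one sets
\[ i_P^!\cM=(E_P,f_{PP}),\qquad i_P^*\cM=\Bigl(\bigoplus_{P\le Q}H(\mathfrak n_P^Q;E_Q),\ \sum_{P\le Q\le R}H(\mathfrak n_P^Q;f_{QR})\Bigr). \]
For an open inclusion $j$, the functor $j^*$ restricts the data and $j_*$ extends them by zero. There is a realization functor to the constructible derived category which commutes with $i_P^*$, $i_P^!$, $j^*$ and $j_*$. On a single stratum, the cohomology sheaves of the realization of a complex are the local systems associated to its cohomology modules.

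\begin{thm}
For every perversity $\bar p$, the space $\widehat X$ has a $\bar p$-cotruncation system $\cP$. If $\widehat X$ is oriented, there is a $\bar q$-cotruncation system $\cP'$ such that integration over the locally symmetric space pairs $HI^\bullet_\cP(\widehat X)$ perfectly with $HI^{n-\bullet}_{\cP'}(\widehat X)$.
\end{thm}
\begin{proof}
By Theorems \ref{thm.derham} and \ref{thm.pd}, it suffices to construct an intersection space complex. We build an $\mathcal L$-module, beginning with $E_G=\mathbb C$ and adding strata in order of increasing codimension. Let $X_P$ be the next stratum, $k$ its cutoff degree, and $j$ the inclusion of the strata already treated. Put
\[ C_P=i_P^*j_*\cM=\bigoplus_{P<Q}H(\mathfrak n_P^Q;E_Q). \]
Regular $L_P$-modules are semisimple. So there is an equivariant chain map $f:C_P\to H^{<k}(C_P)$, the target having zero differential, which induces the projection on cohomology. Set $E_P=H^{<k}(C_P)[-1]$ and $f_{PP}=0$, and let the $f_{PQ}$ be the components of $f$. The defining identity of an $\mathcal L$-module reduces to $fd=0$, which holds.

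For the extended module, $i_P^*\cM$ is the shifted cone of $f$, so its cohomology is $H^{\ge k}(C_P)$. This gives condition (1) of Definition \ref{def.is} for the realization. The complex $i_P^!\cM=E_P$ vanishes above degree $k$. Hence the attaching map is onto on $\cH^r$ for $r\ge k$. Its source and target both have rank $\dim H^r(C_P)$, so it is an isomorphism. This is condition (2).
\end{proof}

\begin{thebibliography}{ALMP18}

\bibitem[AB]{AB} M. Agust\'in and J. Fern\'andez de Bobadilla, \emph{Intersection space constructible complexes}, Doc. Math. \textbf{25} (2020); arXiv:1804.06185.

\bibitem[AEB]{AEB} M. Agust\'in, J. T. Essig and J. Fern\'andez de Bobadilla, \emph{Self-dual intersection space complexes}, arXiv:2005.14616.

\bibitem[Alb]{Alb} P. Albin, \emph{On the Hodge theory of stratified spaces}, arXiv:1603.04106.

\bibitem[ALMP12]{ALMP12} P. Albin, E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012); arXiv:1112.0989.

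\bibitem[ALMP18]{ALMP18} P. Albin, E. Leichtnam, R. Mazzeo and P. Piazza, \emph{Hodge theory on Cheeger spaces}, J. Reine Angew. Math. \textbf{744} (2018).

\bibitem[Ban10]{Ban10} M. Banagl, \emph{Intersection spaces, spatial homology truncation, and string theory}, Lecture Notes in Math. 1997, Springer, 2010.

\bibitem[Ban16]{Ban16} M. Banagl, \emph{Foliated stratified spaces and a de Rham complex describing intersection space cohomology}, J. Differential Geom. \textbf{104} (2016); arXiv:1102.4781.

\bibitem[BC]{BC} M. Banagl and B. Chriestenson, \emph{Intersection spaces, equivariant Moore approximation and the signature}, J. Singul. \textbf{16} (2017); arXiv:1607.05848.

\bibitem[BH]{BH} M. Banagl and E. Hunsicker, \emph{Hodge theory for intersection space cohomology}, Geom. Topol. \textbf{23} (2019); arXiv:1502.03960.

\bibitem[BL]{BL} J.-M. Bismut and J. Lott, \emph{Flat vector bundles, direct images and higher real analytic torsion}, J. Amer. Math. Soc. \textbf{8} (1995).

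\bibitem[BS]{BS} J. Block and A. M. Smith, \emph{The higher Riemann-Hilbert correspondence}, Adv. Math. \textbf{252} (2014).

\bibitem[Ess]{Ess} J. T. Essig, \emph{Intersection space cohomology of three-strata pseudomanifolds}, arXiv:1804.06690.

\bibitem[Ges]{Ges} C. Geske, \emph{Algebraic intersection spaces}, arXiv:1802.03871.

\bibitem[Sap]{Sap} L. Saper, \emph{$\mathcal L$-modules and micro-support}, arXiv:math/0112251.

\bibitem[Sap05]{Sap05} L. Saper, \emph{$\mathcal L$-modules and the conjecture of Rapoport and Goresky-MacPherson}, Ast\'erisque \textbf{298} (2005); arXiv:math/0112250.

\bibitem[SE]{SE} F. W. Schl\"oder and J. T. Essig, \emph{Multiplicative de Rham theorems for relative and intersection space cohomology}, arXiv:1904.00482.

\end{thebibliography}

\end{document}
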